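\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\ex}{\mathrm e}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof for Falconer's distance problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E\subset\R^2$ be analytic with $\dH E>1$. Iosevich and Yavicoli
bounded the dimension of the distance set $\Delta E$ from below by
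$\frac45+\eta_0$, and by larger explicit quantities as $\dH E$ grows.
We give a short proof of their theorem in the stronger form, due to
OpenAI, that $\Delta E$ has positive length.

Like the known proofs of positive length, ours shortens an interval of
scales from its two ends. It uses sharp directional cutoffs, one for
each scale, and no stationary phase expansion. The minimum of a single
function pays for all the cuts. The only results quoted are Frostman's
lemma and Orponen's radial projection estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The distance set of $E\subset\R^2$ is
\[
\Delta E=\{|x-y|:x,y\in E\}.
\]
We write $\dH$ for Hausdorff dimension. A measure is $\alpha$-Frostman
if it gives every disc of radius $r$ mass at most $Cr^\alpha$.
Falconer's problem \cite{Fal} asks how large $\Delta E$ must be when
$\dH E>1$. Our aim is a simple proof of the main theorem of Iosevich
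and Yavicoli \cite[Theorem~1.2]{IY}.

\begin{theorem}[Unpinned distance sets]\label{thm:IY}
For some absolute constant $0<\eta_0<\frac3{40}$, every analytic
$E\subset\R^2$ with $d=\dH E>1$ satisfies
\[
\dH\Delta E\ge\max\Bigl\{\frac45+\eta_0,\ Y(d),\
\min\Bigl\{1,\frac{d(4-d)}{5-d}\Bigr\}\Bigr\}.
\]
Here $Y(d)=\frac{d^2-2d+5}{2d^2-7d+10}$ for $d\le\frac{11-\sqrt{41}}4$,
and $Y(d)=\frac78$ for larger $d$.
\end{theorem}

The right side never exceeds one, so it suffices to show that
$\Delta E$ has positive length. We prove this in the following form.

\begin{theorem}[Absolutely continuous distances]\label{thm:ac}
Let $\kappa>0$. Let $\mu_1,\mu_2$ be $(1+\kappa)$-Frostman probability
measures carried by unit dyadic squares $P_1,P_2$ with
$\dist(P_1,P_2)\ge1$. Then the image $\sigma$ of $\mu_1\times\mu_2$
under $(x,y)\mapsto|x-y|$ is absolutely continuous.
\end{theorem}

To deduce Theorem~\ref{thm:IY}, use Frostman's lemma
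\cite[Chapter~8]{Mat95} to put a $(1+\kappa)$-Frostman probability
measure on a compact subset of $E$. It has no atoms, so it charges two
dyadic squares of equal side whose distance is at least that side.
After a dilation, Theorem~\ref{thm:ac} applies to the two normalized
restrictions. Hence $\Delta E$ has positive length and dimension one.

\subsection{Earlier proofs and the inputs used here}

The proof in \cite{IY} combines the Kolmogorov complexity estimates of
Stull \cite{Stull} and Fiedler--Stull \cite{FS} with incidence bounds
for perpendicular bisectors. Positive length was then known for
$\dH E>\frac54$, by Guth, Iosevich, Ou and Wang \cite{GIOW}.
OpenAI \cite{OAI} has since obtained Falconer's conjecture in all
dimensions, so the conclusion of this paper is not new. That argument
has been reworked by Burstein, Iosevich and Yavicoli \cite{BIY}, and in
the plane, with uniform constants, by Cheng, Fang, Li, Qu and Xiao
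\cite{CFLQX}. It has been simplified by Inami, Li, Liang, Liu and Romero
Acosta \cite{ILLLR}, whose proof is the closest to ours. Our description
of \cite{OAI} relies on these three accounts.

The architecture below is OpenAI's. This includes the two directional
tests, the alternation between a distance energy and a circular Fourier
energy, the orthogonality argument in Lemma~\ref{lem:tube}, and the idea
of cutting at an interior minimum of the profile. We follow \cite{ILLLR}
in speaking of cuts from the left and from the right. Several
ingredients are older. The circular means are Mattila's \cite{Mat87}.
Uniform pieces and linearization on small squares come from
Orponen \cite{Orp17} and Keleti--Shmerkin \cite{KS}. Removing bad
directions at a small cost in $L^1$ comes from \cite{GIOW}, and its
multiscale form from Liu \cite{Liu}; see also Gan--Liu--Wu \cite{GLW}.

Part of the length of \cite{BIY,CFLQX,ILLLR} is due to higher
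dimensions or to additional conclusions. The following three
simplifications concern the planar argument itself.

First, those proofs impose good directions through smooth cutoffs. They
track the derivatives of the cutoffs through stationary phase
expansions, which must also be inverted
(see \cite[Section~4]{ILLLR}). Our cutoffs are indicator functions,
frozen on arcs, and are never differentiated. We use sectors as in the
classical second dyadic decomposition \cite{SSS}, and the only
oscillatory tool is integration by parts.

Second, the cutoff in \cite{ILLLR} is a product indexed by all
subintervals of the current interval of scales. We use one test at each
scale, of the explicit length \eqref{eq:lambda}. With this choice, a
test that has become too rough can always be removed by a cut of cost
zero.

Third, a single minimum of the profile cannot pay for a single cut, and
\cite{OAI,BIY} therefore use a potential built from two separated
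scales. We observe that it does pay for a pair of cuts, one at each end.

\subsection{How the proof works}

We split each measure into pieces on which a square of side $2^{-k}$
has mass about $2^{-k-h(k)}$. The Frostman condition says that $h(k)$
is at least about $\kappa k$. To an interval of scales $[a,t]$ we attach
an exponent $w(a,t)$. It measures how often two distances of size about
$2^{-a}$, both in good directions, agree to precision $2^{-t}$. The goal
is to bound $w(a,t)$ by $-2\min_{[a,t]}h$, up to a small error.

There are two ways to shorten $[a,t]$. Linearizing the distance
function removes scales on the right. Orthogonality on the Fourier side
removes scales on the left. Either cut can remove up to half of the
interval. Its cost is the height of $h$ at the cutting point above the
minimum of $h$ on the removed part.

Let $m$ minimize $h$ away from the two ends, and let $D$ be the height
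of $h(m)$ above the overall minimum. We trim both ends up to the level
$h(m)$. This costs at most $2D$ and improves the target by $2D$. A cut
at $m$ is then free, and it shortens the interval by a definite amount.
Repeating this proves the bound for $w$. One further cut on the left,
with no partner on the right, turns the bound into a power saving.

\section{Preliminaries}

We fix the error conventions and prepare the measures.

\subsection{Parameters and error terms}

We choose a large integer $n$, then a small $\varepsilon>0$, and let
the integer $N$ be large in terms of both. Put
\[
s=N/n,\qquad K=2^{\varepsilon N}.
\]
Constants in $O(\cdot)$ and $\asymp$ are absolute. Constants in
$\lesssim$ may depend on $\mu_1,\mu_2,n,\varepsilon$ and on the order of
a derivative, but not on $N$. We write $X\lessapprox Y$ if $X\le K^CY$
with $C$ depending only on $n$. In an exponent such a factor appears as
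$O_n(\varepsilon N)$. We take $\varepsilon$ so small that a product of
$2n+4$ of these factors is at most $2^s$. A term is negligible if it is
$\lesssim2^{-AN}$ for every fixed $A$. All our sums have $2^{O(N)}$
terms, so sums of negligible terms are negligible.

Let $\D_k$ be the family of half-open dyadic squares of side $2^{-k}$.
The one containing $x$ is $Q_k(x)$, and the center of a square $q$ is
$x_q$. We write $e_\theta=(\cos\theta,\sin\theta)$, and $e^\perp$ for
the rotation of $e$ by a right angle. The direction of a pair $(x,y)$
is $\frac{x-y}{|x-y|}$. Finally,
$\widehat\nu(\xi)=\int\ex^{-i\xi\cdot x}\,d\nu(x)$.

\subsection{Energy and radial projections}

For a finite positive measure $\nu$ on $\R$ and $R>0$, put
$\En_R(\nu)=R\sum_I\nu(I)^2$, where $I$ runs over the intervals
$[\frac kR,\frac{k+1}R)$. This increases with $\nu$, and $\En_R^{1/2}$
obeys the triangle inequality. Moreover
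\begin{equation}\label{eq:energy}
\En_R(\nu)\asymp R\,(\nu\times\nu)\{|\rho-\rho'|\le R^{-1}\}
\asymp\int_{|r|\le R}|\widehat\nu(r)|^2\,dr.
\end{equation}
The first comparison is Cauchy--Schwarz. The second follows by
integrating $|\widehat\nu|^2$ against dilates of the tent function and
of the Fej\'er kernel. In particular,
$\En_R\lesssim\En_{R'}\lesssim\frac{R'}R\En_R$ for $R\le R'$.

Let $\pi_x(y)=\frac{y-x}{|y-x|}$. Orponen proved that compactly
supported $(1+\kappa)$-Frostman measures $\mu_1,\mu_2$ in the plane,
with disjoint supports, satisfy
\[
\int\|(\pi_x)_*\mu_2\|_{L^{p_0}(S^1)}^{p_0}\,d\mu_1(x)<\infty
\]
for some $p_0>1$; see \cite[(3.6)]{Orp19} or \cite[Theorem~3.7]{GIOW}.
Suppose $Z\subset\R^2\times S^1$ is Borel and all its sections $Z_x$
have length at most $\beta$. Then H\"older's inequality gives
\begin{equation}\label{eq:radial}
(\mu_1\times\mu_2)\{(x,y):\pi_x(y)\in Z_x\}\lesssim\beta^{1-1/p_0}.
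\end{equation}
The same holds with the two measures exchanged.

\subsection{Uniform pieces and their profiles}

\begin{lemma}[Uniform pieces]\label{lem:uniform}
Let $\mu_0$ be $\mu_1$ or $\mu_2$. Apart from mass $\lesssim K^{-1/2}$,
it is the sum of its restrictions $\mu$ to at most $K$ disjoint sets,
with the following properties. Each set is a union of squares of $\D_N$
of mass at least $2^{-3N}$. For $0\le k\le N$, the nonzero values of
$\mu(Q)$, $Q\in\D_k$, agree within a factor $K^4$.
\end{lemma}

\begin{proof}
Mark the level $N$ and the multiples of $\lfloor\varepsilon N\rfloor$ in
$[0,N]$. Their number is $J\lesssim1$. Discard the squares of $\D_N$ of
mass below $2^{-3N}$. Sort the others by the values
$\lfloor\log_2\mu_0(Q)\rfloor$ at their ancestors $Q$ on the marked
levels. This gives at most $(3N+1)^J$ classes. From each class $X$,
repeatedly remove any square $Q$ on a marked level with
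$0<\mu_0(X\cap Q)<\mu_0(Q)/K$. No square is removed twice, so $X$ loses
mass at most $J/K$. The total loss is $\lesssim K^{-1/2}$. On a marked
level the nonzero masses now agree within a factor $2K$. Any square on
another level consists of at most $K^2$ squares of the next marked level.
\end{proof}

Until Section~\ref{sec:end} we fix one such piece $\mu$. A square is
occupied if it has positive mass. Define the profile $h$ on the integers
in $[0,N]$, and its minima, by
\[
M_k=\max_{Q\in\D_k}\mu(Q)=2^{-k-h(k)},\qquad H(a,t)=\min_{a\le k\le t}h(k).
\]
Every occupied $Q\in\D_k$ has $\mu(Q)\ge K^{-4}M_k$. Since
$M_k/4\le M_{k+1}\le M_k$, the profile is $1$-Lipschitz. The Frostman
condition and Lemma~\ref{lem:uniform} give $\kappa k-s\le h(k)\le3N$.

In each block $[is,(i+1)s)$, $0\le i<n$, choose an integer minimizing
$h$. These integers, with $0$ and $N$, form the grid $\G$. It has at most
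$n+2$ points and gaps at most $2s$. We write $p^-$ and $p^+$ for the
neighbors of $p$ in $\G$. If $a,t\in\G$ and $a<k<t$, the point chosen
in the block of $k$ lies in $[a,t]$. Hence
\begin{equation}\label{eq:grid}
H(a,t)\text{ is attained at a point of }\G\cap[a,t].
\end{equation}
From now on $a,b,c,m,p,t$ denote points of $\G$.

\part{Two ways to shorten an interval of scales}

\section{Good directions and the distance exponent}

Both cuts need a direction in which $\mu$ does not concentrate on
strips. For integers $0\le k\le j\le N$ and $e\in S^1$, put
\[
T_{k,j}(x,e)=2^{j+H(k,j)}\int_{Q_k(x)}\frac{d\mu(y)}{(1+2^j|e\cdot(y-x)|)^2}.
\]
This is a normalized mass of the strip in $Q_k(x)$ through $x$ with
width $2^{-j}$ and normal $e$. For an occupied $q\in\D_j$ and
$\lambda\ge0$, let $W_\lambda(q,e)$ be the largest of the numbers
\[
T_{k,j}(x_q,e^\perp)\quad(j-\lambda\le k\le j),\qquad
\frac1{\mu(q)}\int_qT_{j,k}(x,e)\,d\mu(x)\quad(j\le k\le j+\lambda),
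\]
where $0\le k\le N$. We call $W_\lambda$ the test of length $\lambda$.
It is even in $e$ and nondecreasing in $\lambda$.

\begin{lemma}[Size and stability of the tests]\label{lem:tests}
We have $\int_{S^1}W_N(q,e)\,de\lesssim N^2$ and
\begin{equation}\label{eq:stable}
W_\lambda(q,e')\le2(1+2^\lambda|e-e'|)^2\,W_\lambda(q,e).
\end{equation}
\end{lemma}

\begin{proof}
The integral of $(1+2^j|e\cdot z|)^{-2}$ over $e$ is
$O(\min\{1,2^{-j}/|z|\})$, and a disc of radius $2^{-i}$ has mass
$O(M_i)$. Summing over the dyadic values of $|y-x|$ gives
\[
\int T_{k,j}(x,e)\,de\lesssim2^{j+H(k,j)}\sum_{i=k}^j2^{i-j}M_i\le N+1.
\]
The test is a maximum of $O(N)$ terms, which proves the first claim. For
the second, use
$1+2^j|e\cdot z|\le(1+2^j|e'\cdot z|)(1+2^j|z||e-e'|)$ and
$|z|\le\sqrt2\,2^{-k}$.
\end{proof}

Let $a\le t$ and $j\in\G\cap(a,t]$. Let $j_*$ be the least integer in
$[a,j]$ such that $h\ge h(j)$ on $[j_*,j]$. The length of the test at
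the scale $j$ will be
\begin{equation}\label{eq:lambda}
\lambda_j(a,t)=\min\Bigl\{t-j,\ \frac{t-j_*}2\Bigr\}.
\end{equation}
It is at most $\frac{t-a}2$, and it does not increase when $[a,t]$
shrinks. Put $B(a,t)=K^{4+4\#(\G\setminus[a,t])}$. Then
$B(a,t)\lessapprox1$, and $B$ grows by a factor at least $K^4$ on passing
to a proper subinterval. Call $(x,e)$ good for $[a,t]$ if
\[
W_{\lambda_j(a,t)}(Q_j(x),e)\le B(a,t)\qquad\text{for all }j\in\G\cap(a,t].
\]
A pair $(x,y)$ with direction $e$ is good if $(x,e)$ and $(y,e)$ are good.

Squares $P,P'\in\D_a$ are separated if
$2^{-a}\le\dist(P,P')\le2^{3s-a}$. For such squares, restrict
$\mu|_P\times\mu|_{P'}$ to the pairs good for $[a,t]$, and let
$\sigma^{a,t}_{P,P'}$ be its image under $|x-y|$. Let $u(a,t)$ be the
least number $\ge-10N$ such that
\begin{equation}\label{eq:u}
\En_{2^{t+5s}}(\sigma^{a,t}_{P,P'})\le2^{-a}M_a^2\,2^{u(a,t)}
\qquad\text{for all separated }P,P'\in\D_a.
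\end{equation}
The shift by $5s$ is a convenient margin, and the floor $-10N$ absorbs
negligible terms. Finally, put
\[
w(a,t)=\max\Bigl\{-2H(a,t),\ \max_{a\le a'\le t'\le t}u(a',t')\Bigr\},
\]
with $a',t'\in\G$. This increases with the interval. Since
$\sigma^{a,t}_{P,P'}$ has mass at most $M_a^2$,
\begin{equation}\label{eq:trivial}
w(a,t)\le-2H(a,t)+(t-a)+O(s).
\end{equation}
The main estimate replaces $t-a$ by a small error.

\begin{theorem}[The distance exponent]\label{thm:w}
For all $a\le t$ in $\G$, we have $w(a,t)\le-2H(a,t)+O(N/\sqrt n)$.
\end{theorem}

\section{The cut on the right}

On a small square the distance to a fixed point is nearly linear. The
finest scales therefore contribute only the energy of a projection.

\begin{proposition}[Right cut]\label{prop:right}
Suppose $\frac{a+t}2\le m<t$ and $h(m)=H(a,m)$. Then
\[
u(a,t)\le h(m)-H(m,t)+u(a,m)+O(s).
\]
\end{proposition}

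\begin{proof}
The hypotheses give $\lambda_m(a,t)=t-m$. Put $L=2^{h(m)-H(m,t)}$ and
fix separated $P,P'\in\D_a$. Call a pair of occupied squares
$q\subset P$, $q'\subset P'$ of $\D_m$ active if $q\times q'$ contains a
pair good for $[a,t]$. Let $e$ be the direction of that pair. Every pair
in $q\times q'$ has direction $e+O(2^{a-m})$. Since
$\lambda_j(a,m)\le\frac{m-a}2$, \eqref{eq:stable} shows that all these
pairs are good for $[a,m]$.

For $x,x'\in q$ and $y\in q'$,
\[
|x-y|-|x'-y|=e\cdot(x-x')+O(2^{a-2m}),\qquad 2^{a-2m}\le2^{-t}.
\]
By \eqref{eq:energy} and the test at $q$, the image $\nu_y$ of $\mu|_q$
under $x\mapsto|x-y|$ satisfies
\[
\En_{2^t}(\nu_y)\lesssim2^{-H(m,t)}\int_qT_{m,t}(x,e)\,d\mu(x)
\lessapprox2^{-H(m,t)}\mu(q)\lessapprox2^mL\,\mu(q)^2.
\]
Partition $\R$ into intervals $J$ of length $2^{-m}$. Let $\nu_J$ be the
distance measure of the union of the active products $q\times q'$ with
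$|x_q-x_{q'}|\in J$. The triangle inequality, applied in $y$ and in
$(q,q')$, gives $\En_{2^t}(\nu_J)\lessapprox2^mL\,\nu_J(\R)^2$. Each
$\nu_J$ is carried by a bounded dilate of $J$, and
\[
\sigma^{a,t}_{P,P'}\le\sum_J\nu_J\le\sigma^{a,m}_{P,P'}.
\]
By bounded overlap of the dilates,
\[
\En_{2^t}(\sigma^{a,t}_{P,P'})\lessapprox2^mL\sum_J\nu_J(\R)^2
\lesssim L\,\En_{2^m}(\sigma^{a,m}_{P,P'}).
\]
The shifts by $5s$ in \eqref{eq:u} cost a factor $2^{O(s)}$.
\end{proof}

\section{From distances to circular means}\label{sec:circle}

The cut on the left takes place on the Fourier side. To get there, we
replace the good pairs by a sum of product sets, one for each arc of
directions. In this section and the next, $[a,t]$ is fixed with
$t-a\ge s$, and $\lambda_j=\lambda_j(a,t)$.

\subsection{Cutoffs frozen on arcs}

Let $\A_\lambda$ be the partition of $[0,2\pi)$ into
$2^{\lfloor\lambda\rfloor}$ equal arcs. An arc $\tau$ has length
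$|\tau|\asymp2^{-\lambda}$ and center $\theta_\tau$, and we put
$e(\tau)=e_{\theta_\tau}$. For $a\le p\le t$, define
\[
\Lambda_p=\max\Bigl\{\frac{t-p}2,\ \max_{j\in\G\cap(p,t]}\lambda_j\Bigr\}.
\]
This is nonincreasing in $p$, and $\Lambda_a=\frac{t-a}2$. For
$\tau\in\A_{\Lambda_p}$ and $j>p$, let $\tau_j\in\A_{\lambda_j}$ be the
arc containing $\tau$. Put
\[
X_{p,\tau}=\{x:W_{\lambda_j}(Q_j(x),e(\tau_j))\le KB(a,t)
\text{ for all }j\in\G\cap(p,t]\}.
\]
These sets have three properties.
\begin{itemize}
\item[(X1)] If $(x,e)$ is good for $[a,t]$, $\tau\in\A_{\Lambda_a}$ and
$e=e(\tau)+O(|\tau|)$, then $x\in X_{a,\tau}$.
\item[(X2)] If $x\in X_{p,\tau}$ and $e=\pm e(\tau)+O(K|\tau|)$, then
$(x,e)$ is good for every interval $[a',t']\subset[p,t]$ other than $[a,t]$.
\item[(X3)] Let $p<m\le t$, $q\in\D_m$ and
$\tau\subset\tau'\in\A_{\Lambda_m}$. Then $q\cap X_{p,\tau}$ is empty or
equal to $q\cap X_{m,\tau'}$.
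\end{itemize}
The first two follow from \eqref{eq:stable} and the growth of $B$. The
third holds because the conditions with $j\le m$ are constant on $q$,
while those with $j>m$ depend on $\tau$ only through $\tau'$.

Fix a smooth $0\le\chi\le1$ which equals one on $[-1,1]$ and is supported
in $[-\frac32,\frac32]$. Put
$\chi_\tau(\theta)=\chi(\frac{\theta-\theta_\tau}{K|\tau|})$. For
$Q\in\D_p$, the circular mean is
\[
F_Q(r)=\sum_{\tau\in\A_{\Lambda_p}}\int_\R\chi_\tau(\theta)
\Bigl|\int_{Q\cap X_{p,\tau}}\ex^{-ire_\theta\cdot x}\,d\mu(x)\Bigr|^2d\theta.
\]
Choose a smooth $0\le\psi\le1$, supported in $[2^{t+2s},2^{t+6s}]$ and
equal to one on $[2^{t+3s-1},2^{t+5s+1}]$, with
$|\psi^{(i)}|\lesssim2^{-i(t+2s)}$. Then $\widehat\psi(\rho)$ is
negligible for $|\rho|\ge2^{-t}$. Write $\|F\|^2=\int\psi|F|^2\,dr$. Let
$v_p$ be the least number $\ge-10N$ such that
\begin{equation}\label{eq:v}
\|F_Q\|^2\le2^{-t}M_p^2\,2^{v_p}\qquad\text{for all }Q\in\D_p.
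\end{equation}
Since $F_Q\lesssim KM_p^2$, we have $v_t\le-2h(t)+O(s)$.

\subsection{The high frequencies}

Let $\mu'$ be a second uniform piece, possibly equal to $\mu$, whose grid
also contains $a$ and $t$. Primes will mark the objects built from
$\mu'$. Take a smooth partition of unity $\{\varphi_\tau\}$ on the
circle, indexed by $\tau\in\A_{\Lambda_a}$, with $\varphi_\tau$
supported in the double of $\tau$ and
$|\varphi_\tau^{(i)}|\lesssim|\tau|^{-i}$. For separated $P,P'\in\D_a$,
let $\sigma^*$ be the image under $|x-y|$ of
\begin{equation}\label{eq:star}
\sum_\tau\varphi_\tau(\arg(x-y))\,1_{P\cap X_{a,\tau}}(x)\,
1_{P'\cap X'_{a,\tau}}(y)\,d\mu(x)\,d\mu'(y).
\end{equation}

\begin{lemma}[A Mattila inequality]\label{lem:mattila}
Up to a negligible term,
\[
\int_{2^{t+3s}\le|r|\le2^{t+5s}}|\widehat{\sigma^*}(r)|^2\,dr
\le2^{t-a+O(s)}\,\|F_P\|\,\|F'_{P'}\|.
\]
\end{lemma}

\begin{proof}
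By symmetry we take $r>0$. Let $\eta$ be smooth, equal to one on
$[1,2^{3s+2}]$ and supported in $[\frac12,2^{3s+3}]$, with
$|\eta^{(i)}(\rho)|\lesssim\rho^{-i}$. Put
\[
\Phi_\tau(z)=\varphi_\tau(\arg z)\,\eta(2^a|z|)\,\ex^{-ir|z|}.
\]
Let $\nu_\tau,\nu'_\tau$ be the restrictions of $\mu,\mu'$ in
\eqref{eq:star}. Fourier inversion gives
\[
\widehat{\sigma^*}(r)=\sum_\tau\iint\Phi_\tau(x-y)\,d\nu_\tau\,d\nu'_\tau
=\frac1{4\pi^2}\sum_\tau\int\widehat{\Phi_\tau}(-\xi)\,
\widehat{\nu_\tau}(\xi)\,\overline{\widehat{\nu'_\tau}(\xi)}\,d\xi.
\]
Use coordinates whose first axis is $e(\tau)$. On the support of
$\Phi_\tau$ we have $|z_2|\lesssim|\tau||z|$ and
$r|\tau|^2|z|\gtrsim1$. There
$\partial_1^i\partial_2^j(|z|-z_1)\lesssim|\tau|^{2-j}|z|^{1-i-j}$ in
absolute value, and consequently
\[
\bigl|\partial_1^i\partial_2^j\bigl(\ex^{irz_1}\Phi_\tau(z)\bigr)\bigr|
\lesssim(r|\tau|^2)^i(r|\tau|)^j.
\]
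Integration by parts shows that only the rectangle
\[
|\xi_1-r|\le K^{1/2}r|\tau|^2,\qquad|\xi_2|\le K^{1/2}r|\tau|
\]
contributes more than a negligible amount. Recall that
$|\tau|^2\asymp2^{a-t}\le2^{-s}$. So a point $\xi=\rho e_\theta$ of the
rectangle has $\chi_\tau(\theta)=1$, $\psi(\rho)=1$ and
$|\rho-r|\le2^{a+6s}$. Also
$|\widehat{\Phi_\tau}|\le\|\Phi_\tau\|_1\le2^{-2a+O(s)}|\tau|$. Polar
coordinates and Cauchy--Schwarz in $(\tau,\theta)$ now give, up to a
negligible term,
\[
|\widehat{\sigma^*}(r)|\le2^{t-2a+O(s)}|\tau|
\int_{|\rho-r|\le2^{a+6s}}\bigl(\psi F_PF'_{P'}\bigr)^{1/2}(\rho)\,d\rho.
\]
By Young's inequality, the integral in the statement is at most
$2^{2(t-a)+O(s)}|\tau|^2\int\psi F_PF'_{P'}$. Apply Cauchy--Schwarz once
more.
\end{proof}

\section{The cut on the left}

We now pass from the circular mean of a square to those of its
subsquares. Let $a\le p<m\le t$ and $Q\in\D_p$. Expanding the square in
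$F_Q$ gives
\[
F_Q=\sum_{\tau\in\A_{\Lambda_p}}\sum_{q,q'}G_{\tau,q,q'},\qquad
G_{\tau,q,q'}(r)=\int_{q\cap X_{p,\tau}}\int_{q'\cap X_{p,\tau}}
k_\tau(r,x-y)\,d\mu(y)\,d\mu(x).
\]
Here $q,q'\in\D_m$ run over the subsquares of $Q$, and
$k_\tau(r,z)=\int\chi_\tau(\theta)\ex^{-ire_\theta\cdot z}\,d\theta$.
The terms with $q=q'$ are nonnegative, and Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
2|G_{\tau,q,q'}|\le G_{\tau,q,q}+G_{\tau,q',q'}.
\end{equation}
Let $S=\sum_{\tau,q}G_{\tau,q,q}$. For $\tau'\in\A_{\Lambda_m}$ we have
$\sum_{\tau\subset\tau'}\chi_\tau\lesssim K\chi_{\tau'}$. Indeed, either
$\tau=\tau'$, or $\chi_{\tau'}=1$ on the support of each $\chi_\tau$.
Hence (X3) gives $S\lesssim K\sum_qF_q$. Since $Q$ has
$\lessapprox M_p/M_m$ occupied subsquares,
\begin{equation}\label{eq:diag}
\|S\|^2\lessapprox2^{-t}M_p^2\,2^{v_m}.
\end{equation}

For $r$ in the support of $\psi$, the kernel $k_\tau(r,z)$ is negligible
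unless
\begin{equation}\label{eq:kernel}
|e(\tau)^\perp\cdot z|\le4K|\tau||z|+2^{-t-2s}|\tau|^{-1}.
\end{equation}
To see this, suppose that \eqref{eq:kernel} fails, which forces
$K|\tau|<1$. Substitute $\theta=\theta_\tau+K|\tau|\theta'$. On the
support of $\chi$, the derivative of the phase in $\theta'$ has size
$\asymp K|\tau|r|e(\tau)^\perp\cdot z|\ge K$, and the higher derivatives
are bounded by a constant times this. Integrate by parts repeatedly.

\subsection{Two steps to smaller squares}

\begin{lemma}[Squares in a common tube]\label{lem:tube}
If $m-p\le\lambda_m$ and $\Lambda_p\le t-m$, then
\[
v_p\le h(m)-H(p,m)+v_m+O_n(\varepsilon N).
\]
\end{lemma}

\begin{proof}
The hypotheses give $2^{m-t}\lesssim|\tau|\lesssim2^{p-m}$. By
\eqref{eq:kernel}, the term $G_{\tau,q,q'}$ is negligible unless $q,q'$
are occupied, both meet $X_{p,\tau}$, and
\[
|e(\tau)^\perp\cdot(x_q-x_{q'})|\le CK2^{-m}.
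\]
Call such squares linked by $\tau$. Since
$e(\tau_m)=e(\tau)+O(2^{p-m})$, the same inequality holds for
$e(\tau_m)$ with another constant. The test at $q$ gives
$T_{p,m}(x_q,e(\tau_m)^\perp)\lessapprox1$. Thus the squares linked to
$q$ have total mass $\lessapprox2^{-m-H(p,m)}$, and their number is
$\lessapprox L:=2^{h(m)-H(p,m)}$.

For $l\in\mathbb Z$, let $G_l$ be the sum of the linked terms with
$\lfloor2^me(\tau)\cdot(x_q-x_{q'})\rfloor=l$. Given $\tau$, $l$ and one
of the two squares, there are $O(K)$ choices for the other. By
\eqref{eq:cs}, pointwise in $r$,
\[
\max_l|G_l|\lesssim KS,\qquad\sum_l|G_l|\lessapprox LS.
\]
Each $G_l$ is a superposition of exponentials $\ex^{-ir\rho}$ with
$\rho=e_\theta\cdot(x-y)=l2^{-m}+O(K2^{-m})$. So
$\int\psi G_l\overline{G_{l'}}$ is negligible unless $|l-l'|\lesssim K$.
Up to a negligible term,
\[
\|F_Q\|^2\lesssim K\int\psi\sum_l|G_l|^2\lessapprox L\|S\|^2.
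\]
Now use \eqref{eq:diag}.
\end{proof}

\begin{lemma}[Touching and separated squares]\label{lem:far}
If $\Lambda_p=\frac{t-p}2$ and $m=p^+$, then
\[
v_p\le\max\{v_m,\ u(m,t)+O(s)\}+O_n(\varepsilon N).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cs}, the terms in which the closures of $q,q'$ meet
contribute at most $9S$, and \eqref{eq:diag} applies. The other pairs
$q,q'$ are separated, and there are at most $2^{8s}$ of them. Fix one.

We have $|\tau|^2\asymp2^{p-t}$ and $|x-y|\ge2^{-p-2s}$ on $q\times q'$.
So the second term in \eqref{eq:kernel} is $O(|\tau||x-y|)$. At a
negligible cost we keep only those $(\tau,x,y)$ for which the direction
of $(x,y)$ is $\pm e(\tau)+O(K|\tau|)$. Then
$\sum_\tau G_{\tau,q,q'}$ becomes $\widehat\nu$, where $\nu$ is the
image of the retained part of
$\sum_\tau\chi_\tau(\theta)\,d\theta\,d\mu(x)\,d\mu(y)$ under
$e_\theta\cdot(x-y)$.

A retained pair $(x,y)$ is good for $[m,t]$, by (X2). It occurs for
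$O(K)$ arcs, so its total weight is $O(K^2|\tau|)$. For $\theta$ in the
support of $\chi_\tau$ it satisfies
\[
|e_\theta\cdot(x-y)|=|x-y|\bigl(1+O(K^2|\tau|^2)\bigr)=|x-y|+O(K^22^{-t}).
\]
The middle expression in \eqref{eq:energy} therefore shows that
$\En_{2^t}(\nu)\lessapprox|\tau|^2\En_{2^t}(\sigma^{m,t}_{q,q'})$. Hence
\[
\|\widehat\nu\|^2\lesssim\En_{2^{t+6s}}(\nu)
\le2^{p-t+O(s)}\,2^{-m}M_m^2\,2^{u(m,t)}
\le2^{-t}M_p^2\,2^{u(m,t)+O(s)}.\qedhere
\]
\end{proof}

\subsection{Returning to distances}

The second step is available only when no test is longer than
$\frac{t-p}2$. The definition \eqref{eq:lambda} ensures that otherwise
the first step is available at no cost.

\begin{lemma}[The circular mean]\label{lem:walk}
Let $a\le m\le\frac{a+t}2$, and suppose that $h(m)=H(a,m)$ or
$m-a\le\frac{t-a}3$. Then
\[
v_a\le h(m)-H(a,m)+w(m,t)+O(s).
\]
\end{lemma}

\begin{proof}
We first show that
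\begin{equation}\label{eq:walk}
v_p\le w(p,t)+O(s)\qquad(a\le p\le t).
\end{equation}
This holds for $p=t$. Let $p<t$. If $\Lambda_p=\frac{t-p}2$, then
Lemma~\ref{lem:far} applies. Otherwise let $j$ be the least point of
$\G\cap(p,t]$ with $\lambda_j>\frac{t-p}2$. By \eqref{eq:lambda},
\[
j_*<p\qquad\text{and}\qquad t-j>\frac{t-p}2.
\]
The first inequality gives $h(j)=H(p,j)$. The second gives
$j-p<\frac{t-p}2<\lambda_j$. We also have $\Lambda_p\le t-j$, because
$\lambda_i\le\frac{t-p}2$ for $p<i<j$ and $\lambda_i\le t-i$ for
$i\ge j$. So Lemma~\ref{lem:tube} gives $v_p\le v_j+O_n(\varepsilon N)$.

In both cases
$v_p\le\max\{v_{p'},w(p,t)+O(s)\}+O_n(\varepsilon N)$ for some later grid
point $p'$. We reach $t$ in at most $n+1$ steps, which proves
\eqref{eq:walk} and settles the case $m=a$.

For $m>a$, either hypothesis gives $\lambda_m\ge m-a$, and
$\Lambda_a=\frac{t-a}2\le t-m$. Apply Lemma~\ref{lem:tube} with $p=a$,
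and then \eqref{eq:walk} with $p=m$.
\end{proof}

\begin{proposition}[Left cut]\label{prop:left}
Let $a<t$ be any points of $\G$, and let $m$ satisfy the hypotheses of
Lemma~\ref{lem:walk}. Then
\[
u(a,t)\le\max\{u(a,t^-),\ h(m)-H(a,m)+w(m,t)+O(s)\}+O(1).
\]
\end{proposition}

\begin{proof}
If $t-a<s$, then \eqref{eq:trivial} gives $u(a,t)\le-2h(t)+O(s)$, which
suffices. Otherwise form $\sigma^*$ with $\mu'=\mu$. By (X1) and (X2),
\[
\sigma^{a,t}_{P,P'}\le\sigma^*\le\sigma^{a,t^-}_{P,P'}.
\]
Write $\En_{2^{t+5s}}(\sigma^*)$ as a Fourier integral by
\eqref{eq:energy}. The frequencies $|r|\le2^{t^-+5s}$ contribute
$O(\En_{2^{t^-+5s}}(\sigma^{a,t^-}_{P,P'}))$. The others satisfy
$|r|\ge2^{t+3s}$. By Lemma~\ref{lem:mattila} they contribute at most
$2^{-a}M_a^2\,2^{v_a+O(s)}$. Apply Lemma~\ref{lem:walk}.
\end{proof}

\part{From the two cuts to the distance set}

\section{One minimum pays for both cuts}

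This section uses only Propositions~\ref{prop:right} and~\ref{prop:left},
the trivial bound, and the elementary properties of $h$ and $\G$. We
first restate the cuts in terms of $w$.

\begin{lemma}[Splitting and trimming]\label{lem:split}
Let $a\le m\le t$. If $h(m)=H(a,m)$, then
\begin{equation}\label{eq:split}
w(a,t)\le\max\{h(m)-H(m,t)+w(a,m),\ w(m,t)\}+O(s).
\end{equation}
Without this hypothesis,
\begin{equation}\label{eq:trim}
w(a,t)\le\max\{h(m)-H(a,m)+w(m,t),\ -2H(a,t)+3(m-a)\}+O(s).
\end{equation}
\end{lemma}

\begin{proof}
Both right sides dominate $-2H(a,t)$ and $w(m,t)$. It remains to bound
$u(a',t')$ for $[a',t']\subset[a,t]$ with $a'<m$. Each use of
Proposition~\ref{prop:left} replaces $t'$ by its predecessor. It is used
at most $n+1$ times, so its errors $O(1)$ add up to $O(s)$.

For \eqref{eq:split}, apply that proposition as long as
$m\le\frac{a'+t'}2$. The alternative terms are at most $w(m,t)+O(s)$.
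When we stop, either $t'\le m$ and $u(a',t')\le w(a,m)$, or
Proposition~\ref{prop:right} applies.

For \eqref{eq:trim}, apply it as long as $m-a'\le\frac{t'-a'}3$. When we
stop, $t'-a'<3(m-a)$, and \eqref{eq:trivial} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w}]
Put $\gamma=N/\sqrt n\ge2s$ and $\delta(a,t)=w(a,t)+2H(a,t)$. If
$t-a<3\gamma$, then $\delta(a,t)=O(\gamma)$ by \eqref{eq:trivial}.

Suppose $t-a\ge3\gamma$. Let $m$ minimize $h$ on
$\G\cap[a+\gamma,t-\gamma]$. Put $H=H(a,t)$ and $D=h(m)-H$. Since $h$ is
$1$-Lipschitz, $0\le D\le2\gamma$.

Let $b$ be the least grid point in $[a,m]$ with $h\ge h(m)$ on $[b,m]$.
By \eqref{eq:grid}, $b-a\le2\gamma$. Either $b=a$ or $h(b)\le h(m)+2s$.
In both cases \eqref{eq:trim} gives
\[
w(a,t)\le\max\{D+w(b,t),\ -2H+O(\gamma)\}+O(s).
\]

Let $c$ be the first grid point in $(m,t]$ with $h(c)<h(m)$, if there is
one. Then $t-c<\gamma$, and \eqref{eq:grid} gives
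$h(c)=H(b,c)\ge h(m)-2s$. Apply \eqref{eq:split} to $[b,t]$ at $c$, and
\eqref{eq:trivial} to $[c,t]$. We obtain
\[
w(b,t)\le\max\{D+w(b,c),\ -2H+O(\gamma)\}+O(s).
\]
If there is no such point, put $c=t$. The same inequality is then obvious.

In either case $H(b,m)=h(m)$ and $H(m,c)\ge h(m)-2s$. So
\eqref{eq:split}, applied to $[b,c]$ at $m$, gives
\[
w(b,c)\le\max\{w(b,m),w(m,c)\}+O(s)
\le-2h(m)+\max\{\delta(b,m),\delta(m,c)\}+O(s).
\]
Since $2D-2h(m)=-2H$, the three inequalities combine to
\[
\delta(a,t)\le\max\{\delta(b,m),\ \delta(m,c),\ O(\gamma)\}+O(s).
\]
Both $[b,m]$ and $[m,c]$ are shorter than $[a,t]$ by at least $\gamma$.
After at most $N/\gamma$ repetitions we find
$\delta(a,t)=O(\gamma+sN/\gamma)=O(N/\sqrt n)$.
\end{proof}

\section{From uniform pieces to the whole measure}\label{sec:end}

We now let the pieces vary. At each large $N$ we approximate $\sigma$ in
total variation by a measure which is small in one band of frequencies.

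\begin{proof}[Proof of Theorem~\ref{thm:ac}]
Decompose $\mu_1$ and $\mu_2$ by Lemma~\ref{lem:uniform}. Every grid
contains $0$ and $N$, and $P_1,P_2$ are separated for large $N$. For
each piece $\mu$ of $\mu_1$ and each piece $\mu'$ of $\mu_2$, form the
measure $\sigma^*$ of \eqref{eq:star} with $[a,t]=[0,N]$. Let
$\sigma_N\le\sigma$ be the sum of these measures.

For $x$ in a piece, let $Z_x$ be the set of $e$ for which $(x,e)$ is not
good for $[0,N]$. This set is symmetric. Since $B(0,N)=K^4$,
Lemma~\ref{lem:tests} shows that its length is $\lesssim K^{-1}$. By
(X1), a pair whose direction avoids $Z_x$ and $Z_y$ has weight one in
\eqref{eq:star}. Lemma~\ref{lem:uniform} and \eqref{eq:radial} therefore
give a constant $c_0>0$ such that
\begin{equation}\label{eq:L1}
(\sigma-\sigma_N)(\R)\lesssim K^{-c_0}=2^{-c_0\varepsilon N}.
\end{equation}

Fix a piece, and let $m$ be the least grid point with
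$H(m,N)\ge\frac{\kappa N}4$. Since $h(k)\ge\kappa k-s$, this point
exists, and $m\le\frac N3$ when $n$ is large. Either $m=0$ or
$h(m)\le\frac{\kappa N}4+2s$. In both cases
$h(m)-H(0,m)\le\frac{\kappa N}4+3s$. By Lemma~\ref{lem:walk} and
Theorem~\ref{thm:w},
\[
v_0\le\frac{\kappa N}4-\frac{\kappa N}2+O\Bigl(\frac N{\sqrt n}\Bigr).
\]
We have $M_0\le1$, and there are at most $K^2$ pairs of pieces. So
\eqref{eq:v} and Lemma~\ref{lem:mattila} give
\begin{equation}\label{eq:L2}
\int_{2^{N+3s}\le|r|\le2^{N+5s}}|\widehat{\sigma_N}(r)|^2\,dr
\le2^{-\kappa N/4+O(N/\sqrt n)}\le2^{-\kappa N/5},
\end{equation}
provided that $n$ was chosen large in terms of $\kappa$.

Let $\vartheta$ be smooth, equal to one on $[-1,1]$ and supported in
$[-2,2]$. Let $S_N$ be the Fourier multiplier with symbol
$\vartheta(2^{-N-4N/n}r)$, and put $\Pi_N=S_{N+1}-S_N$. The kernels of
the $\Pi_N$ are bounded in $L^1$. For large $N$ their symbols are
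supported in the band in \eqref{eq:L2}. Write
\[
\Pi_N\sigma=\Pi_N(\sigma-\sigma_N)+\Pi_N\sigma_N.
\]
The first terms are summable in $L^1$ by \eqref{eq:L1}, and the second
terms are summable in $L^2$ by \eqref{eq:L2}. Hence $S_N\sigma$ converges
in $L^1+L^2$. It also converges to $\sigma$ as a distribution. Thus
$\sigma$ has a locally integrable density.
\end{proof}

\section{Scope and remaining questions}

Theorem~\ref{thm:IY} now holds for every $\eta_0$ in the stated range,
since $\dH\Delta E=1$. Our argument is planar, and it does not give the
additional conclusions of \cite{BIY} or \cite{CFLQX}.

The paper \cite{IY} also contains separate theorems on the pinned sets
$\{|x-y|:y\in E\}$, which we have not reproved. The obstacle is
Lemma~\ref{lem:mattila}. It treats the two endpoints symmetrically, and
the resulting bound is useful only when both measures are spread out.

\begin{question}
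Is there a cut on the left for a fixed pin?
\end{question}

\begin{thebibliography}{99}

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli,
\emph{Falconer's conjecture through descent and chaining},
arXiv:2611.14867.

\bibitem{CFLQX} G. Cheng, X. Fang, M. Li, H. Qu and C. Xiao,
\emph{A quantitative form of the planar Falconer distance theorem},
arXiv:2610.22222.

\bibitem{Fal} K. J. Falconer,
\emph{On the Hausdorff dimensions of distance sets},
Mathematika 32 (1985), 206--212.

\bibitem{FS} J. B. Fiedler and D. M. Stull,
\emph{Dimension of pinned distance sets for semi-regular sets},
arXiv:2309.11701.

\bibitem{GLW} S. Gan, B. Liu and S. Wu,
\emph{Lebesgue measure of distance sets and $L^2$ ball inflation},
arXiv:2610.05015.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang,
\emph{On Falconer's distance set problem in the plane},
Invent. Math. 219 (2020), 779--830.

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta,
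\emph{On the proof of Falconer distance conjecture},
arXiv:2611.13789.

\bibitem{IY} A. Iosevich and A. Yavicoli,
\emph{Improved dimension bounds for Falconer's distance problem in the plane},
arXiv:2610.05500.

\bibitem{KS} T. Keleti and P. Shmerkin,
\emph{New bounds on the dimensions of planar distance sets},
Geom. Funct. Anal. 29 (2019), 1886--1948.

\bibitem{Liu} B. Liu,
\emph{Lebesgue measure of distance sets with regular pins and multi-scale
Mizohata--Takeuchi-type estimates}, preprint, 2026.

\bibitem{Mat87} P. Mattila,
\emph{Spherical averages of Fourier transforms of measures with finite
energy; dimension of intersections and distance sets},
Mathematika 34 (1987), 207--228.

\bibitem{Mat95} P. Mattila,
\emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{OAI} OpenAI,
\emph{The Falconer distance conjecture in all dimensions},
preprint dated September 23, 2026, github.com/openai/math.

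\bibitem{Orp17} T. Orponen,
\emph{On the distance sets of Ahlfors--David regular sets},
Adv. Math. 307 (2017), 1029--1045.

\bibitem{Orp19} T. Orponen,
\emph{On the dimension and smoothness of radial projections},
Anal. PDE 12 (2019), 1273--1294.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein,
\emph{Regularity properties of Fourier integral operators},
Ann. of Math. 134 (1991), 231--251.

\bibitem{Stull} D. M. Stull,
\emph{Pinned distance sets using effective dimension},
arXiv:2207.12501.

\end{thebibliography}

\end{document}
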